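\documentclass[a4paper, 11pt, reqno]{amsart}

\title{A short proof of the quantum $K$-theoretic Whitney relations in type $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks[4]
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb, mathtools, enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\udBC}{\underline{\BC}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\bA}{\overline{A}}
\newcommand{\extprod}{\bigwedge\nolimits}
\newcommand{\bra}[1]{[\![ #1 ]\!]}
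\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{abstract}
We give a short geometric proof of Kouno's Whitney relations in the torus-equivariant quantum $K$-ring of the symplectic flag manifold, and of the presentation of this ring which they define.
The proof starts from the definition of the quantum product.
Its main step is to multiply a rational curve $f(z)$ of flags by a transvection $1+N/z$.
Semi-infinite flag manifolds, Chevalley formulas, and the quantum Borel-type presentation are not used.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a flag manifold with the action of a maximal torus $T$.
The \emph{quantum $K$-ring} $QK_{T}(X)$ of Givental \cite{Givental} and Lee \cite{Lee} is obtained from $K_{T}(X)$ by adjoining Novikov variables and deforming the tensor product into a product $\star$ which takes rational curves in $X$ into account.
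In $K_{T}(X)[y]$, the class
\[
\lambda_{y}(\CE) := \sum_{r \ge 0} y^{r} \left[ \extprod^{r} \CE \right]
\]
of an equivariant vector bundle $\CE$ is multiplicative in short exact sequences.
The \emph{quantum $K$-theoretic Whitney relations} describe how this property changes for the product $\star$, in the case of the tautological exact sequences.

In type $A$, such relations were proved for Grassmannians by Gu, Mihalcea, Sharpe, and Zou (\cite{GMSZ}).
For partial flag manifolds they were conjectured by Gu, Mihalcea, Sharpe, Xu, Zhang, and Zou (\cite{GMSXZZ}) and proved by Huq-Kuruvilla (\cite{HK}).
The relations in type $C$ are due to Kouno (\cite{Kouno}), and our aim is to give a simpler proof of them.

From now on, $X$ is the manifold of complete isotropic flags in the symplectic space $\BC^{2n}$.
We write $0 = \CS_{0} \subset \CS_{1} \subset \cdots \subset \CS_{n} \subset \udBC^{2n}$ for its tautological bundles and $Q_{1}, \ldots, Q_{n}$ for the Novikov variables, and we put $Q_{0} := 0$ and $\CS_{-1} := 0$.
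We prove both main theorems of \cite{Kouno}.

\begin{ithm}[$=$\,Theorem~\ref{thm:A}\,$+$\,Theorem~\ref{thm:B}] \label{ithm:relations}
The following identities hold in $QK_{T}(X)[y]$, the first two for each $1 \le k \le n$:
\begin{gather}
\lambda_{y}(\CS_{k-1}) \star \lambda_{y}(\CS_{k}/\CS_{k-1}) = \lambda_{y}(\CS_{k}) - \frac{yQ_{k-1}}{1-Q_{k-1}} [\CS_{k}/\CS_{k-1}] \star (\lambda_{y}(\CS_{k-1}) - \lambda_{y}(\CS_{k-2})), \label{eq:W1} \\
\begin{multlined}
\lambda_{y}(\CS_{k-1}^{\vee}) \star \lambda_{y}((\CS_{k}/\CS_{k-1})^{\vee}) \\
= \lambda_{y}(\CS_{k}^{\vee}) - \frac{yQ_{k-1}}{1-Q_{k-1}} [(\CS_{k}/\CS_{k-1})^{\vee}] \star (\lambda_{y}(\CS_{k-1}^{\vee}) - \lambda_{y}(\CS_{k-2}^{\vee})),
\end{multlined} \label{eq:W2} \\
\begin{multlined}
\lambda_{y}(\CS_{n}) \star \lambda_{y}(\CS_{n}^{\vee}) = \lambda_{y}(\udBC^{2n}) \\
- y^{2} \sum_{p=1}^{n} \frac{Q_{p} \cdots Q_{n}}{1-Q_{p-1}} (\lambda_{y}(\CS_{p-1}) - Q_{p-1} \lambda_{y}(\CS_{p-2})) \star (\lambda_{y}(\CS_{p-1}^{\vee}) - Q_{p-1} \lambda_{y}(\CS_{p-2}^{\vee})).
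\end{multlined} \label{eq:W3}
\end{gather}
\end{ithm}

\begin{ithm}[$=$\,Theorem~\ref{thm:presentation}] \label{ithm:presentation}
As an $R(T)\bra{Q_{1}, \ldots, Q_{n}}$-algebra, $QK_{T}(X)$ is generated by the classes of $\extprod^{r} \CS_{k}$, $\CS_{k}/\CS_{k-1}$, and their duals, for $1 \le r \le k \le n$.
The defining relations are the coefficients of \eqref{eq:W1} and \eqref{eq:W2}, the coefficients of $y, \ldots, y^{n}$ in \eqref{eq:W3}, and
\begin{equation} \label{eq:W4}
[\CS_{k}/\CS_{k-1}] \star [(\CS_{k}/\CS_{k-1})^{\vee}] = (1-Q_{k-1})(1-Q_{k}) \qquad (1 \le k \le n).
\end{equation}
\end{ithm}

The proof in \cite{Kouno} passes to the semi-infinite flag manifold by Kato's isomorphism (\cite{Kato}), applies the Chevalley formula of Lenart, Naito, and Sagaki (\cite{LNS}), and analyzes paths in the quantum Bruhat graph case by case.
For \eqref{eq:W3} it also needs the Borel-type presentation of Kouno and Naito (\cite{KN}), which rests on an inverse Chevalley formula.
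More recently, Brahma, Huang, Ikeda, Kouno, and Yamaguchi (\cite{BHIKY}) derived one relation for each minuscule fundamental weight from Kato's isomorphism and a result of Naito and Sagaki (\cite{NS}).
In type $C$, their relation corresponds to the coefficient of $y$ in \eqref{eq:W3}.

To prove Theorem~\ref{ithm:relations}, we work directly on the moduli space of stable maps, assuming only the general facts recalled in Section~\ref{sec:preliminaries}.
We make two geometric computations.
The first shows that the two-point invariants of a given degree transform the $\lambda_{y}$-class of a tautological bundle into that of another one.
The second shows that three-point invariants with an insertion $\det \CS_{k}$ vanish whenever $\CS_{k}$ is not constant along the curves.
For the latter we replace a curve $f(z)$ by $(1+N/z)f(z)$, where $N$ is a nilpotent operator of rank one adapted to the flag $f(0)$.
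This preserves the degree, $f(0)$, and $f(\infty)$, while the $k$-th subspace of $f(1)$ moves along a line, and so meets the Schubert divisor once.
The two computations give three recurrences.
Two of them amount to \eqref{eq:W1} and \eqref{eq:W2}.
The third concerns the bundles $\CS_{k}^{\perp}$, and exhibits \eqref{eq:W3} as a telescoping sum.

The vanishing statement is not new.
It is the type $C$ case of the quantum $K$-theoretic divisor axiom, proposed in type $A$ by Buch and Mihalcea, which Lenart, Naito, Sagaki, and Xu (\cite{LNSX}) deduced from the quantum $K$-theoretic Chevalley formula.
Their introduction lists earlier geometric proofs for cominuscule varieties, incidence varieties, and symplectic Grassmannians of lines.
The plan of deducing Whitney relations from this axiom and curve neighborhoods comes from the type $A$ paper \cite{GMSXZZ}.
Multiplication of rational curves by loops in the group was used by Belkale (\cite{Belkale}) in quantum cohomology, and factors such as $1+N/z$ are familiar from dressing transformations in integrable systems.
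What we add is the direct proof of the vanishing by transvections and the telescoping argument for \eqref{eq:W3}.
As in \cite{GMSZ, GMSXZZ2, Kouno}, Theorem~\ref{ithm:presentation} is then a consequence of Nakayama's lemma; we include the argument in full.

Section~\ref{sec:preliminaries} collects notation and the results which we quote, and Section~\ref{sec:statements} states the theorems in the form in which we prove them.
The geometry is in Section~\ref{sec:products}.
Theorems~\ref{ithm:relations} and \ref{ithm:presentation} are proved in Sections~\ref{sec:relations} and \ref{sec:presentation}, respectively.

\section{Preliminaries} \label{sec:preliminaries}

\subsection{The flag manifold of type \texorpdfstring{$C$}{C}}
Let $v_{1}, \ldots, v_{2n}$ be the standard basis of $\BC^{2n}$, and fix a symplectic form such that $(v_{i}, v_{j}) \neq 0$ exactly when $i+j = 2n+1$.
Let $G = \Sp_{2n}(\BC)$, and let $T \subset B \subset G$ consist of the diagonal and the upper triangular matrices.
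A point $x \in X = G/B$ is an isotropic flag $V_{1}(x) \subset \cdots \subset V_{n}(x)$.
We extend it to a complete flag by $V_{0}(x) := 0$ and $V_{2n-k}(x) := V_{k}(x)^{\perp}$.
Accordingly, we have bundles $\CS_{l}$ for all $0 \le l \le 2n$, and we put
\[
L_{l} := [\det \CS_{l}] \in K_{T}(X).
\]
Since $\udBC^{2n}/\CS_{k}^{\perp} \simeq \CS_{k}^{\vee}$, we have $L_{2n-k} = L_{k}$; in particular, $L_{0} = L_{2n} = 1$.
By a \emph{Schubert variety} we mean an orbit closure in $X$ of any Borel subgroup containing $T$.

The ring $K_{T}(X)$ is free of finite rank over the representation ring $R(T)$, which is an integral domain.
Let $e_{r}$ be the $r$-th elementary symmetric polynomial.
The classical isomorphism $K_{T}(X) \simeq R(T) \otimes_{R(G)} R(T)$ (\cite{McLeod}) reads
\begin{equation} \label{eq:classical}
K_{T}(X) \simeq R(T)[x_{1}^{\pm 1}, \ldots, x_{n}^{\pm 1}] \Big/ \Big\langle e_{r}(x_{1}, \ldots, x_{n}, x_{1}^{-1}, \ldots, x_{n}^{-1}) - \big[ \extprod^{r} \BC^{2n} \big] \ \Big| \ 1 \le r \le n \Big\rangle,
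\end{equation}
where $x_{k}$ corresponds to $[\CS_{k}/\CS_{k-1}]$.

\subsection{Stable maps}
The \emph{degree} of a curve in $X$ is $d = (d_{1}, \ldots, d_{n}) \in \BZ_{\ge 0}^{n}$, where $d_{l}$ is the degree of $\det \CS_{l}^{\vee}$ on the curve.
We use the notation $d_{l}$ for all $0 \le l \le 2n$, so that $d_{0} = 0$ and $d_{2n-l} = d_{l}$.
The subspace $V_{l}$ is constant along a connected curve if and only if $d_{l} = 0$.

Let $M_{d} := \overline{\mathcal{M}}_{0,3}(X, d)$ be the moduli space of stable maps $f$ of genus zero and degree $d$ with marked points $p_{1}, p_{2}, p_{3}$, and let $\ev_{i}(f) := f(p_{i})$.
We quote three standard results, none of which is specific to type $C$.
\begin{enumerate}[label=\textup{(F\arabic*)}, left=0pt]
\item (\cite{FP, KP}) The space $M_{d}$ is an irreducible projective variety with rational singularities.
The morphisms $\BP^{1} \to X$ of degree $d$, marked by $(p_{1}, p_{2}, p_{3}) = (1, 0, \infty)$, form a dense open subvariety $M_{d}^{\circ}$.
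\item (\cite[Propositions~2.3 and 3.2, Corollary~3.1]{BCMP}) Each $\ev_{i}$ is a locally trivial fibration.
For a Schubert variety $\Omega$, the variety $\ev_{1}^{-1}(\Omega)$ is irreducible with rational singularities, the \emph{curve neighborhood} $\Gamma_{d}(\Omega) := \ev_{3}(\ev_{1}^{-1}(\Omega))$ is a Schubert variety, and the general fiber of $\ev_{3} \colon \ev_{1}^{-1}(\Omega) \to \Gamma_{d}(\Omega)$ is unirational.
\item (\cite[Theorem~7.1]{Kollar}; see also \cite[Theorem~3.1]{BM} and \cite[\S 5]{BCMP}) Let $\phi \colon Y \to Z$ be a surjective equivariant morphism of irreducible projective $T$-varieties with rational singularities.
If its general fiber is rationally connected (for instance, unirational), then $\phi_{\ast}[\CO_{Y}] = [\CO_{Z}]$.
\end{enumerate}

\subsection{The quantum \texorpdfstring{$K$}{K}-ring}
Put $\Lambda := R(T)\bra{Q_{1}, \ldots, Q_{n}}$, $Q^{d} := Q_{1}^{d_{1}} \cdots Q_{n}^{d_{n}}$, and $QK_{T}(X) := K_{T}(X) \otimes_{R(T)} \Lambda$.
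For $\sigma \in K_{T}(X)$, set
\[
\Psi_{d}(\sigma) := (\ev_{3})_{\ast} \ev_{1}^{\ast} \sigma = (\ev_{3})_{\ast} \ev_{2}^{\ast} \sigma.
\]
The operator $\Psi := \sum_{d} Q^{d} \Psi_{d}$, extended $\Lambda[y]$-linearly to $QK_{T}(X)[y]$, is invertible because $\Psi_{0}$ is the identity.
The commutative and associative product $\star$ of \cite{Givental, Lee} is $\Lambda$-bilinear, has unit $1$, and is determined by
\begin{equation} \label{eq:product}
\Psi(\sigma \star \tau) = \sum_{d} Q^{d} (\ev_{3})_{\ast} (\ev_{1}^{\ast} \sigma \cdot \ev_{2}^{\ast} \tau) \qquad (\sigma, \tau \in K_{T}(X)).
\end{equation}
Pairing \eqref{eq:product} with a third class gives the usual definition by the quantum $K$-metric; see \cite[Proposition~2.3]{BCMP2}.
A dot always denotes the classical product.
By (F2) and (F3), every Schubert variety $\Omega$ satisfies
\begin{equation} \label{eq:neighborhood}
\Psi_{d}([\CO_{\Omega}]) = [\CO_{\Gamma_{d}(\Omega)}].
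\end{equation}

\section{The Whitney relations and the Whitney-type presentation} \label{sec:statements}

\subsection{The relations}
We abbreviate $A_{l} := \lambda_{y}(\CS_{l})$ and $A_{l}^{\vee} := \lambda_{y}(\CS_{l}^{\vee})$.
For $0 \le k \le n$, put
\begin{equation} \label{eq:P}
P_{k} := \frac{A_{k} - Q_{k}A_{k-1}}{1-Q_{k}} = A_{k} + \frac{Q_{k}}{1-Q_{k}}(A_{k} - A_{k-1}),
\end{equation}
and define $P_{k}^{\vee}$ in the same way from $A_{k}^{\vee}$ and $A_{k-1}^{\vee}$.
Since $\lambda_{y}(\CE) = 1 + y[\CE]$ for a line bundle $\CE$, the second expression in \eqref{eq:P} turns \eqref{eq:W1} and \eqref{eq:W2} into the following statement.

\begin{thm} \label{thm:A}
For $1 \le k \le n$, we have
\[
A_{k} - A_{k-1} = y [\CS_{k}/\CS_{k-1}] \star P_{k-1}, \qquad A_{k}^{\vee} - A_{k-1}^{\vee} = y [(\CS_{k}/\CS_{k-1})^{\vee}] \star P_{k-1}^{\vee}.
\]
\end{thm}

Likewise, the first expression in \eqref{eq:P} turns \eqref{eq:W3} into the following.

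\begin{thm} \label{thm:B}
We have
\[
\lambda_{y}(\udBC^{2n}) - A_{n} \star A_{n}^{\vee} = y^{2} \sum_{k=1}^{n} Q_{k} \cdots Q_{n} (1-Q_{k-1}) P_{k-1} \star P_{k-1}^{\vee}.
\]
\end{thm}

\subsection{The presentation}
Let $R$ be the polynomial ring over $\Lambda$ in the variables $F_{r}^{k}$, $G_{r}^{k}$, $x_{k}$, $y_{k}$ for $1 \le r \le k \le n$.
For $-1 \le k \le n$, put $F_{0}^{k} = G_{0}^{k} := 1$, and put $F_{r}^{k} = G_{r}^{k} := 0$ if $r > \max\{k, 0\}$.
Let $I \subset R$ be the ideal generated by the following elements, where $1 \le r \le k \le n$:
\begin{align}
& F_{r}^{k} - F_{r}^{k-1} - \frac{x_{k}}{1-Q_{k-1}} (F_{r-1}^{k-1} - Q_{k-1} F_{r-1}^{k-2}), \label{eq:I1} \\
& G_{r}^{k} - G_{r}^{k-1} - \frac{y_{k}}{1-Q_{k-1}} (G_{r-1}^{k-1} - Q_{k-1} G_{r-1}^{k-2}), \label{eq:I2} \\
\begin{split}
& \sum_{i=0}^{r} F_{i}^{n} G_{r-i}^{n} - \left[ \extprod^{r} \BC^{2n} \right] \\
& \qquad + \sum_{p=1}^{n} \frac{Q_{p} \cdots Q_{n}}{1-Q_{p-1}} \sum_{i=0}^{r-2} (F_{i}^{p-1} - Q_{p-1} F_{i}^{p-2})(G_{r-2-i}^{p-1} - Q_{p-1} G_{r-2-i}^{p-2}),
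\end{split} \label{eq:I3} \\
& x_{k}y_{k} - (1-Q_{k-1})(1-Q_{k}). \label{eq:I4}
\end{align}
This is the ideal of \cite{Kouno}; the generators $F_{1}^{1} - x_{1}$ and $G_{1}^{1} - y_{1}$ listed there are \eqref{eq:I1} and \eqref{eq:I2} for $r = k = 1$.

\begin{thm} \label{thm:presentation}
The assignment
\[
F_{r}^{k} \mapsto \left[ \extprod^{r} \CS_{k} \right], \quad G_{r}^{k} \mapsto \left[ \extprod^{r} \CS_{k}^{\vee} \right], \quad x_{k} \mapsto [\CS_{k}/\CS_{k-1}], \quad y_{k} \mapsto [(\CS_{k}/\CS_{k-1})^{\vee}]
\]
induces an isomorphism of $\Lambda$-algebras $\Xi \colon R/I \xrightarrow{\sim} QK_{T}(X)$.
\end{thm}

\section{Computation of quantum products by transvections} \label{sec:products}

\subsection{Two-point invariants}
Fix a degree $d$.
We call $0 \le a < b \le 2n$ \emph{consecutive zeros} of $d$ if $d_{a} = d_{b} = 0$ and $d_{m} > 0$ for $a < m < b$.
If moreover $a < n$, then the symmetry $d_{2n-l} = d_{l}$ forces $b \le n$ or $b = 2n-a$.

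\begin{lem} \label{lem:general}
Let $a < b$ be consecutive zeros of $d$, and let $i, j \in \{1, 2, 3\}$ be distinct.
A general $f \in M_{d}$ satisfies $V_{a+1}(f(p_{i})) \not\subset V_{b-1}(f(p_{j}))$.
\end{lem}

\begin{proof}
The condition is open and $M_{d}$ is irreducible, so one example suffices.
The case $b = a+1$ is trivial, so let $b \ge a+2$.
Taking orthogonal complements replaces $(a, b, i, j)$ by $(2n-b, 2n-a, j, i)$, so we may assume that $a < n$.

Let $g_{z}$ be the linear map which sends $v_{a+1}$ to $v_{a+1} + zv_{b}$ and fixes the other basis vectors.
It preserves $\langle v_{1}, \ldots, v_{n} \rangle$ if $b \le n$, and it is symplectic if $b = 2n-a$.
In both cases there is a curve $f \colon \BP^{1} \to X$ with $V_{m}(f(z)) = g_{z}\langle v_{1}, \ldots, v_{m} \rangle$ for $z \in \BC$ and $m \le \max\{n, b\}$.
It satisfies $V_{a+1}(f(1)) \not\subset V_{b-1}(f(0))$.
For $m \le n$, the $m$-th component of its degree is $1$ if $a < m < b$ and $0$ otherwise, hence at most $d_{m}$.
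Put $p_{i} = 1$ and $p_{j} = 0$, and put the remaining marked point at $\infty$.
Finally, raise the degree to $d$ by attaching, at unmarked points, lines along which only one of $V_{1}, \ldots, V_{n}$ varies.
\end{proof}

For $0 \le l \le 2n$, let $a(l, d)$ be the largest $a \le l$ such that $d_{a} = 0$.

\begin{prop} \label{prop:two-point}
For $0 \le l \le 2n$, we have $\Psi_{d}(A_{l}) = A_{a(l, d)}$.
\end{prop}

\begin{proof}
For $l = 2n$, this follows from \eqref{eq:neighborhood} with $\Omega = X$, since $A_{2n} \in R(T)[y]$.
Let $l < 2n$, and let $a \le l < b$ be consecutive zeros of $d$, so that $a = a(l, d)$.

Let $H \subset \BC^{2n}$ be a coordinate hyperplane, $G_{H} \subset G$ its stabilizer, and $t := [\BC^{2n}/H] \in R(T)$.
Put $Z_{m} := \{ x \in X \mid V_{m}(x) \subset H \}$.
The group $G$ is transitive on nonzero linear forms.
By the Bruhat decomposition of the space of hyperplanes, the $G_{H}$-orbits in $X$ are the sets $Z_{m} \setminus Z_{m+1}$ for $0 \le m < 2n$.
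Since linear forms generate $\CS_{m}^{\vee}$, Bertini's theorem shows that the zero scheme $Z_{m}$ of $\CS_{m} \to \BC^{2n}/H$ is smooth of pure codimension $m$.
Hence $Z_{m}$ is the closure of the orbit $Z_{m} \setminus Z_{m+1}$, and so a Schubert variety.
The Koszul resolution gives
\[
[\CO_{Z_{m}}] = A_{m}|_{y = -1/t} \qquad (0 \le m < 2n).
\]

We claim that $\Gamma_{d}(Z_{l}) = Z_{a}$.
As $V_{a}$ is constant along curves of degree $d$, the closed $G_{H}$-stable set $\Gamma_{d}(Z_{l})$ lies in $Z_{a}$.
By Lemma~\ref{lem:general}, there are $f \in M_{d}$ and a hyperplane which contains $V_{b-1}(f(p_{1}))$ but not $V_{a+1}(f(p_{3}))$.
After a translation by $G$, this hyperplane is $H$.
Then $f(p_{1}) \in Z_{l}$, and $f(p_{3})$ lies in the dense orbit $Z_{a} \setminus Z_{a+1}$.
This proves the claim.

By \eqref{eq:neighborhood}, the polynomial $\Psi_{d}(A_{l}) - A_{a}$ vanishes at $y = -1/t$.
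The $2n$ choices of $H$ give $2n$ distinct roots in $R(T)$.
The polynomial has degree less than $2n$ and coefficients in a free module over this domain, so it is zero.
\end{proof}

\subsection{Modifying a curve by a transvection}
In this subsection, we fix $1 \le k \le n$ with $d_{k} > 0$, and let $a < k < b$ be consecutive zeros of $d$.
Thus $b \le n$ or $b = 2n-a$.
Consider the $G$-equivariant line bundle
\[
\CN := \ev_{2}^{\ast} \Hom(\CS_{b}/\CS_{b-1}, \CS_{a+1}/\CS_{a})
\]
on $M_{d}$.
Let $f \in M_{d}^{\circ}$, and let $N$ be an element of the fiber $\CN_{f}$.
The subspaces $V_{a}$ and $V_{b}$ are constant along $f$.
Put $E := V_{b}/V_{a}$.
For $a < m < b$, the spaces $E_{m}(z) := V_{m}(f(z))/V_{a}$ form a subbundle $E_{m}$ of $E \otimes \CO_{\BP^{1}}$.
We regard $N$ as an endomorphism of $E$ which kills the hyperplane $E_{b-1}(0)$ and takes values in the line $E_{a+1}(0)$.
Since $a+1 \le b-1$, we have $N^{2} = 0$.

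For $z \in \BP^{1} \setminus \{0\}$, define a flag $f^{N}(z)$ by replacing
\[
E_{m}(z) \quad \text{with} \quad (1 + N/z) E_{m}(z) \qquad (a < m < b)
\]
and keeping the other subspaces $V_{m}(f(z))$, $m \le n$.
This flag is isotropic.
Indeed, if $b \le n$, then $V_{b}$ is isotropic.
If $b = 2n-a$, then $E$ is symplectic and $E_{b-1}(0) = E_{a+1}(0)^{\perp}$, so that $1 + N/z$ is a symplectic transvection of $E$.

If $s(z)$ is a section of $E_{m}$ near $z = 0$, then $Ns(0) = 0$.
Hence $(1+N/z)s(z)$ has no pole at $0$, and its value there is
\begin{equation} \label{eq:value}
s(0) + Ns'(0) \in E_{m}(0).
\end{equation}
Thus $1 + N/z$ defines a homomorphism $E_{b-1} \to E \otimes \CO_{\BP^{1}}$ on all of $\BP^{1}$, injective on the fibers over $z \neq 0$.
Let $U \subset \CN|_{M_{d}^{\circ}}$ be the set of pairs $(f, N)$ for which it is also injective on the fiber over $0$.
This set is open and $G$-stable, and it contains the zero section.

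For $(f, N) \in U$, the images of the $E_{m}$ are subbundles isomorphic to the $E_{m}$.
Hence $f^{N}$ extends to a morphism $\BP^{1} \to X$ of the same degree $d$.
By \eqref{eq:value}, and since $1 + N/z$ is the identity at $\infty$, we have
\begin{equation} \label{eq:ends}
f^{N}(0) = f(0), \qquad f^{N}(\infty) = f(\infty).
\end{equation}
The same construction on $U \times \BP^{1}$ shows that $(f, N) \mapsto f^{N}$ is a $G$-equivariant morphism $U \to M_{d}$.

Let $D \subset X$ be the Schubert divisor defined as the zero scheme of the Pl\"ucker coordinate $\delta := v_{1}^{\ast} \wedge \cdots \wedge v_{k}^{\ast} \in H^{0}(X, \det \CS_{k}^{\vee})$.
Put $U_{D} := \{ (f, N) \in U \mid f(1) \in D \}$.

\begin{lem} \label{lem:birational}
The morphism $\psi \colon U_{D} \to M_{d}$, $(f, N) \mapsto f^{N}$, is birational.
\end{lem}

\begin{proof}
First, we find $(f, N) \in U_{D}$ with $f^{N}(1) \notin D$.
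By Lemma~\ref{lem:general}, a general $f \in M_{d}^{\circ}$ satisfies $E_{a+1}(1) \not\subset E_{b-1}(0)$ and $E_{a+1}(0) \not\subset E_{b-1}(1)$.
Take $N \neq 0$ with $(f, N) \in U$.
Then $NE_{k}(1) = E_{a+1}(0) \not\subset E_{k}(1)$, and therefore $V_{k}(f^{N}(1)) \neq V_{k}(f(1))$.
By the Bruhat decomposition, we may translate $(f, N)$ by $G$ so that $f^{N}(1)$ is the standard flag and $f(1)$ is a $T$-fixed flag.
Then $V_{k}(f(1))$ is a coordinate subspace other than $\langle v_{1}, \ldots, v_{k} \rangle$.
Hence $f(1) \in D$ and $f^{N}(1) \notin D$.

Next, we show that a curve $g \in M_{d}^{\circ}$ with $g(1) \notin D$ has at most one preimage.
Suppose that $\psi(f, N) = g$.
By \eqref{eq:ends}, $N$ belongs to the line $\CN_{g}$.
We recover $f$ from $g$ and $N$ by applying $(1+N/z)^{-1} = 1 - N/z$.
Let $\omega$ span $\extprod^{a} V_{a}$, and let $w_{1}, \ldots, w_{k-a}$ be a basis of $V_{k}(g(1))/V_{a}$.
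The condition $f(1) \in D$ reads
\[
\delta \bigl( \omega \wedge (1-N)w_{1} \wedge \cdots \wedge (1-N)w_{k-a} \bigr) = 0.
\]
Since $N$ has rank at most one, the left-hand side is a polynomial of degree at most one on the line $\CN_{g}$.
Its constant term is nonzero, so it has at most one root.

Thus $\psi$ is injective on a nonempty open subset of $U_{D}$.
Being open in a line bundle over the irreducible divisor $\ev_{1}^{-1}(D)$, the variety $U_{D}$ is irreducible of dimension $\dim M_{d}$.
As we work over $\BC$, the lemma follows.
\end{proof}

The next statement is the divisor axiom for $X$ (cf.\ \cite{LNSX}).

\begin{prop} \label{prop:vanishing}
If $1 \le k \le n$ and $d_{k} > 0$, then $(\ev_{3})_{\ast}(\ev_{1}^{\ast} L_{k} \cdot \ev_{2}^{\ast} \tau) = 0$ for all $\tau \in K_{T}(X)$.
\end{prop}

\begin{proof}
Put $M_{D} := \ev_{1}^{-1}(D)$ and $\pi := (\ev_{2}, \ev_{3}) \colon M_{d} \to X \times X$.
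The variety $U_{D}$ is open in the $\BP^{1}$-bundle $\BP(\CO \oplus \CN)|_{M_{D}}$.
Let $Y$ be a projective $T$-equivariant resolution of the closure of the graph of $\psi$ in $\BP(\CO \oplus \CN)|_{M_{D}} \times M_{d}$.
The general fiber of $Y \to M_{D}$ is $\BP^{1}$, and $Y \to M_{d}$ is birational by Lemma~\ref{lem:birational}.
By (F1)--(F3), these maps push $[\CO_{Y}]$ forward to $[\CO_{M_{D}}]$ and $[\CO_{M_{d}}]$, respectively.
Their composites with $\pi$ coincide by \eqref{eq:ends}.
Hence $\pi_{\ast}[\CO_{M_{D}}] = \pi_{\ast}[\CO_{M_{d}}]$.

Now $[\CO_{M_{d}}] - [\CO_{M_{D}}]$ is the class of $\ev_{1}^{\ast} \CO(-D)$, which is $\ev_{1}^{\ast} L_{k}$ times a character of $T$.
Therefore $\pi_{\ast} \ev_{1}^{\ast} L_{k} = 0$, and the projection formula for $\pi$ completes the proof.
\end{proof}

\subsection{Multiplication by determinant bundles}

\begin{cor} \label{cor:criterion}
Let $1 \le k \le n$, $c \in QK_{T}(X)[y]$, and $\tau \in K_{T}(X)[y]$.
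If $c|_{Q_{k} = 0} = L_{k} \cdot \tau$ and $\Psi(c)$ does not involve $Q_{k}$, then $L_{k} \star \tau = c$.
\end{cor}

\begin{proof}
If $d_{k} = 0$, then $\ev_{1}^{\ast} \CS_{k}$ and $\ev_{2}^{\ast} \CS_{k}$ are the same subbundle of the trivial bundle on $M_{d}$.
Hence \eqref{eq:product} and Proposition~\ref{prop:vanishing} give
\[
\Psi(L_{k} \star \tau) = \sum_{d \colon d_{k} = 0} Q^{d} \Psi_{d}(L_{k} \cdot \tau) = \Psi(c)|_{Q_{k} = 0} = \Psi(c),
\]
and $\Psi$ is injective.
\end{proof}

Put $A_{k}^{\perp} := \lambda_{y}(\CS_{k}^{\perp}) = A_{2n-k}$ for $0 \le k \le n$, and adopt the convention $A_{n+1}^{\perp} := A_{n}$.
Also, put
\begin{equation} \label{eq:bar}
\bA_{l} := [\det \CS_{l}^{\vee}] \cdot A_{l} = y^{l} \lambda_{1/y}(\CS_{l}^{\vee}) \qquad (0 \le l \le 2n).
\end{equation}
For the classical product, we have $L_{l} \cdot \bA_{l} = A_{l}$ and $yL_{l} \cdot \bA_{l-1} = y[\CS_{l}/\CS_{l-1}] \cdot A_{l-1} = A_{l} - A_{l-1}$.
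These identities are deformed as follows.

\begin{prop} \label{prop:products}
In $QK_{T}(X)[y]$, we have
\begin{align}
yL_{l} \star \bA_{l-1} &= A_{l} - A_{l-1} && (1 \le l \le 2n), \label{eq:a} \\
L_{k} \star \bA_{k} &= A_{k} - Q_{k}A_{k-1} && (0 \le k \le n), \label{eq:b} \\
L_{k} \star \bA_{2n-k} &= A_{k}^{\perp} - Q_{k}A_{k+1}^{\perp} + Q_{k} \cdots Q_{n} (A_{k} - A_{k-1}) && (1 \le k \le n). \label{eq:c}
\end{align}
\end{prop}

\begin{proof}
In \eqref{eq:a}, put $k := \min\{l, 2n-l\}$, so that $L_{l} = L_{k}$.
Since $L_{0} = 1$, we may assume that $k \ge 1$ in all three identities.
Each right-hand side $c$ specializes at $Q_{k} = 0$ to the classical product.
By Corollary~\ref{cor:criterion}, it suffices to show that the coefficient of $Q^{d}$ in $\Psi(c)$ vanishes when $d_{k} > 0$.
We compute it by Proposition~\ref{prop:two-point}.
Define $d'$ by $Q^{d} = Q_{k}Q^{d'}$.

For \eqref{eq:a}, the coefficient is $A_{a(l, d)} - A_{a(l-1, d)}$, which is zero because $d_{l} = d_{k} > 0$.
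For \eqref{eq:b}, it is $A_{a(k, d)} - A_{a(k-1, d')}$, and both indices equal $a(k-1, d)$.

For $k = n$, identity \eqref{eq:c} is the same as \eqref{eq:b}, so let $k < n$.
Suppose that $d_{i} = 0$ for some $k < i \le n$, and take the least such $i$.
Then the last term of \eqref{eq:c} does not contribute, and the first two cancel because $a(2n-k, d) = 2n-i = a(2n-k-1, d')$.
Otherwise, we can write $Q^{d} = Q_{k} \cdots Q_{n} Q^{d''}$, and the coefficient is
\[
A_{a(2n-k, d)} - A_{a(2n-k-1, d')} + A_{a(k, d'')} - A_{a(k-1, d'')}.
\]
Here $d_{m} > 0$ for all $k \le m \le 2n-k$.
Hence the first and the fourth indices equal $a(k-1, d)$, and the second and the third equal $a(k, d')$.
\end{proof}

\section{The proof of the Whitney relations} \label{sec:relations}

\subsection{Three recurrences}
Each $L_{k}$ is invertible for $\star$, because it is invertible modulo the Novikov variables.
For $1 \le k \le n$, let $u_{k}$ be the unit of $QK_{T}(X)$ such that $L_{k} = u_{k} \star L_{k-1}$.

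\begin{lem}
For $1 \le k \le n$, we have
\begin{align}
A_{k} - A_{k-1} &= y(1-Q_{k-1}) u_{k} \star P_{k-1}, \label{eq:R1} \\
u_{k} \star (A_{k}^{\vee} - A_{k-1}^{\vee}) &= y(1-Q_{k}) P_{k-1}^{\vee}, \label{eq:R2} \\
u_{k} \star (A_{k-1}^{\perp} - A_{k}^{\perp}) &= y \bigl( A_{k}^{\perp} - Q_{k}A_{k+1}^{\perp} + Q_{k} \cdots Q_{n} (A_{k} - A_{k-1}) \bigr). \label{eq:R3}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:a}, $A_{k} - A_{k-1} = yu_{k} \star L_{k-1} \star \bA_{k-1}$, and \eqref{eq:b} gives \eqref{eq:R1}.
By \eqref{eq:a} with $l = 2n-k+1$, the left-hand side of \eqref{eq:R3} is $yu_{k} \star L_{k-1} \star \bA_{2n-k} = yL_{k} \star \bA_{2n-k}$, and \eqref{eq:c} gives \eqref{eq:R3}.

Linear combinations of \eqref{eq:a} and \eqref{eq:b} give two expressions for $A_{k-1}$:
\[
L_{k} \star \frac{\bA_{k} - y\bA_{k-1}}{1-Q_{k}} = A_{k-1} = L_{k-1} \star \frac{\bA_{k-1} - yQ_{k-1}\bA_{k-2}}{1-Q_{k-1}};
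\]
for $k = 1$, the term containing $Q_{0}$ is absent.
Cancel $L_{k-1}$ from the outer terms, replace $y$ by $1/y$, and multiply by $y^{k}(1-Q_{k})$.
By \eqref{eq:bar}, the result is \eqref{eq:R2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Both $P_{k-1}$ and $P_{k-1}^{\vee}$ equal $1$ at $y = 0$.
Hence the coefficients of $y$ in \eqref{eq:R1} and \eqref{eq:R2} give
\begin{equation} \label{eq:lines}
[\CS_{k}/\CS_{k-1}] = (1-Q_{k-1}) u_{k}, \qquad [(\CS_{k}/\CS_{k-1})^{\vee}] = (1-Q_{k}) u_{k}^{-1},
\end{equation}
where the inverse is taken for $\star$.
Substituting \eqref{eq:lines} back into \eqref{eq:R1} and \eqref{eq:R2} proves the theorem.
Multiplying the two identities in \eqref{eq:lines} also proves \eqref{eq:W4}, first obtained in \cite{KN}. \qed

\subsection{Proof of Theorem~\ref{thm:B}}
For $0 \le k \le n$, set
\[
W_{k} := A_{k}^{\perp} \star A_{k}^{\vee} + \frac{Q_{k}}{1-Q_{k}} (A_{k}^{\perp} - A_{k+1}^{\perp}) \star (A_{k}^{\vee} - A_{k-1}^{\vee}).
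\]
Since $Q_{0} = 0$ and $A_{n+1}^{\perp} = A_{n}^{\perp} = A_{n}$, we have $W_{0} = \lambda_{y}(\udBC^{2n})$ and $W_{n} = A_{n} \star A_{n}^{\vee}$.
For $1 \le k \le n$, the definitions give
\begin{align*}
W_{k-1} - A_{k}^{\perp} \star A_{k-1}^{\vee} &= (A_{k-1}^{\perp} - A_{k}^{\perp}) \star P_{k-1}^{\vee}, \\
W_{k} - A_{k}^{\perp} \star A_{k-1}^{\vee} &= (A_{k}^{\perp} - Q_{k}A_{k+1}^{\perp}) \star \frac{A_{k}^{\vee} - A_{k-1}^{\vee}}{1-Q_{k}}.
\end{align*}
By \eqref{eq:R2}, the last fraction equals $yu_{k}^{-1} \star P_{k-1}^{\vee}$.
Subtracting, and then applying \eqref{eq:R3} and \eqref{eq:R1}, we obtain
\begin{align*}
W_{k-1} - W_{k} &= \bigl( A_{k-1}^{\perp} - A_{k}^{\perp} - yu_{k}^{-1} \star (A_{k}^{\perp} - Q_{k}A_{k+1}^{\perp}) \bigr) \star P_{k-1}^{\vee} \\
&= y Q_{k} \cdots Q_{n} \, u_{k}^{-1} \star (A_{k} - A_{k-1}) \star P_{k-1}^{\vee} \\
&= y^{2} Q_{k} \cdots Q_{n} (1-Q_{k-1}) P_{k-1} \star P_{k-1}^{\vee}.
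\end{align*}
The sum over $1 \le k \le n$ is the asserted identity. \qed

\section{The proof of the presentation} \label{sec:presentation}

\subsection{Finite generation}
The ideal $\Fq := \langle Q_{1}, \ldots, Q_{n} \rangle$ lies in the Jacobson radical of $\Lambda$.
To apply Nakayama's lemma to $R/I$, we need the following.

\begin{lem} \label{lem:finite}
The $\Lambda$-module $R/I$ is finitely generated.
\end{lem}

\begin{proof}
Grade $R$ by $\deg F_{r}^{k} = \deg G_{r}^{k} = r$ and $\deg x_{k} = \deg y_{k} = 1$, with $\Lambda$ in degree $0$.
Let $J$ be the ideal generated by the top-degree components of the generators of $I$.
These are \eqref{eq:I1}, \eqref{eq:I2}, $\sum_{i=0}^{r} F_{i}^{n} G_{r-i}^{n}$, and $x_{k}y_{k}$.
Modulo $\Fq$, the elements \eqref{eq:I1} and \eqref{eq:I2} are the recurrences for elementary symmetric polynomials, so they amount to the substitutions
\begin{equation} \label{eq:substitution}
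F_{r}^{k} = e_{r}(x_{1}, \ldots, x_{k}), \qquad G_{r}^{k} = e_{r}(y_{1}, \ldots, y_{k}).
\end{equation}
Thus $R/(J + \Fq R)$ is generated over $R(T)$ by the $x_{k}$ and $y_{k}$.
In this ring, $e_{r}(x_{1}, \ldots, x_{n}, y_{1}, \ldots, y_{n})$ vanishes for $1 \le r \le n$.
It also vanishes for $r > n$, since each of its monomials then contains some $x_{k}y_{k}$.
Hence $\prod_{k} (s - x_{k})(s - y_{k}) = s^{2n}$ for an indeterminate $s$, and so $x_{k}^{2n} = y_{k}^{2n} = 0$.
Therefore $R/(J + \Fq R)$ is zero in degrees $\ge 4n^{2}$.

Each graded piece of $R/J$ is finitely generated over $\Lambda$, so $R/J$ is zero in the same degrees by Nakayama's lemma.
Consequently, every homogeneous element of $R$ of degree $\ge 4n^{2}$ is congruent modulo $I$ to a polynomial of smaller degree.
The finitely many monomials of degree $< 4n^{2}$ thus span $R/I$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:presentation}}
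The homomorphism $\Xi$ is well defined by Theorems~\ref{thm:A} and \ref{thm:B} and by \eqref{eq:W4}.
Modulo $\Fq$, the relations \eqref{eq:I1} and \eqref{eq:I2} amount to \eqref{eq:substitution}, the relation \eqref{eq:I4} says that $y_{k} = x_{k}^{-1}$, and \eqref{eq:I3} becomes the relation in \eqref{eq:classical}.
Hence $\Xi$ is an isomorphism modulo $\Fq$.

As $QK_{T}(X)$ is finitely generated over $\Lambda$, Nakayama's lemma shows that $\Xi$ is surjective.
As $QK_{T}(X)$ is free, the kernel $K$ of $\Xi$ is a direct summand of the $\Lambda$-module $R/I$.
It follows that $K/\Fq K = 0$, and that $K$ is finitely generated by Lemma~\ref{lem:finite}.
A second application of Nakayama's lemma gives $K = 0$. \qed

\end{document}
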